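\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newenvironment{inproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand{\PP}{\mathcal{P}}

\title{Edge-partitioning 3-edge-connected graphs into connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-partition of a graph is a partition of its edges into connected subgraphs with $s$ edges each, one of which is allowed to be smaller. In 1985, J\"unger, Reinelt and Pulleyblank proved that $4$-edge-connected graphs have $s$-partitions for all $s$ and that $2$-edge-connected graphs need not. For $3$-edge-connected graphs they obtained $s$-partitions for $s\leq 4$, leaving the general case open. We settle it in the negative. For every $s\geq 46$ there are $3$-edge-connected graphs with no $s$-partition, and for large $s$ they can be taken cubic and planar. We also determine, up to a constant factor, the minimum degree that makes up for the missing unit of connectivity. Every $3$-edge-connected graph with minimum degree at least $2\sqrt{s}+200$ has an $s$-partition, the order $\sqrt{s}$ is best possible, and no bound on the minimum degree is sufficient for $2$-edge-connected graphs.
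\end{abstract}

\section{Introduction}\label{sec:intro}
All graphs are finite and simple. The {\em size} of a graph is its number of edges. For a set $X$ of vertices of a graph $G$, we write $G[X]$ for the subgraph induced by $X$ and $d_G(X)$ for the number of edges with exactly one end in $X$. A set of edges is {\em connected} if it forms a connected graph together with the ends of its edges.

Let $s$ be a positive integer. An {\em $s$-partition} of $G$ is a partition of $E(G)$ into connected sets, all of size $s$ except for at most one, which is smaller. When $s$ divides the size of $G$, all the sets have size exactly $s$.

This notion was introduced by J\"unger, Reinelt and Pulleyblank~\cite{JRP}, who related it to edge-connectivity as follows.

\begin{theorem}[J\"unger, Reinelt, Pulleyblank~\cite{JRP}]\label{thm:jrp}
For $k\in\{1,2,3\}$, every $k$-edge-connected graph has a $(k+1)$-partition. For $k\in\{1,2\}$, there are $k$-edge-connected graphs with no $(k+2)$-partition. Every $4$-edge-connected graph has an $s$-partition for every $s$.
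\end{theorem}

The edge-connectivity that forces $s$-partitions for all $s$ is therefore $3$ or $4$, and their work leaves the following problem open.

\begin{question}\label{q:jrp}
Does every $3$-edge-connected graph have an $s$-partition for every $s$?
\end{question}

We know of no earlier answer for any $s\geq 5$. Partitions of the edge set into connected sets of arbitrary prescribed sizes were recently studied by Baudon, Bensmail and Vayssieres~\cite{BBV}. Much more is known when the parts have to be copies of a given tree. The Bar\'at--Thomassen conjecture, proved in~\cite{BHLMT}, says that divisibility and an edge-connectivity depending on the tree are then sufficient. For paths, Klimo\v{s}ov\'a and Thomass\'e showed that edge-connectivity $3$ is enough once the degrees are large, which lends support to a positive answer to Question~\ref{q:jrp}.

\begin{theorem}[Klimo\v{s}ov\'a, Thomass\'e~\cite{KTpaths}]\label{thm:paths}
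For every $s$ there is $d$ such that every $3$-edge-connected graph with minimum degree at least $d$ and size divisible by $s$ can be edge-partitioned into paths with $s$ edges.
\end{theorem}

Nevertheless, the answer is negative. We prove the following in Section~\ref{sec:counter}.

\begin{theorem}\label{thm:counter}
For every $s\geq 46$, there are infinitely many $3$-edge-connected graphs of size divisible by $s$ that have no $s$-partition. In these graphs, any family of disjoint connected sets of $s$ edges misses at least a fraction $\frac{s-45}{54s}$ of the edges. For every $s\geq 556$, there are infinitely many $3$-connected cubic planar graphs of size divisible by $s$ that have no $s$-partition.
\end{theorem}

Thus the constant $4$ in Theorem~\ref{thm:jrp} is optimal for each $s\geq 46$. Our construction does not decide the individual values $5\leq s\leq 45$.

In view of Theorem~\ref{thm:paths}, it is natural to ask how large the minimum degree of such examples can be. Partitions into paths cannot give a sublinear upper bound: a $d$-regular graph with $d$ odd needs a path ending at each vertex, so it has no partition into paths with more than $d$ edges. In Section~\ref{sec:degree}, we show that connected sets require much less.

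\begin{theorem}\label{thm:degree}
Let $G$ be a $3$-edge-connected graph with minimum degree at least $2\sqrt{s}+200$, and let $s_1,\ldots,s_m$ be positive integers, each at most $s$, whose sum is the size of $G$. Then $E(G)$ can be partitioned into connected sets of sizes $s_1,\ldots,s_m$. In particular, $G$ has an $s$-partition.
\end{theorem}

Neither the order of the degree bound nor the edge-connectivity can be lowered.

\begin{theorem}\label{thm:tight}
Let $\delta\geq 3$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item If $s>45(\delta^2+\delta+1)$, there is a $3$-edge-connected graph with minimum degree at least $\delta$ and no $s$-partition.
\item If $s\geq 46$, there is a $2$-edge-connected graph with minimum degree at least $\delta$ and no $s$-partition.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:counter}, \ref{thm:degree} and~\ref{thm:tight} together give the threshold up to a constant factor.

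\begin{corollary}
For $s\geq 46$, the least minimum degree that forces an $s$-partition in $3$-edge-connected graphs lies between $\lfloor\sqrt{s/45}\rfloor$ and $\lceil 2\sqrt{s}\rceil+200$.
\end{corollary}

Both directions build on the work of Klimo\v{s}ov\'a and Thomass\'e on coprime forests~\cite{KTforests}. There, a graph is viewed as a collection of highly edge-connected pieces joined by few edges. A piece can complete the parts that enter it, so what matters about it is essentially its size. Obstructions are obtained by choosing these sizes badly, and partitions are obtained by splitting off the pieces one at a time with the following lemma.

\begin{lemma}[Klimo\v{s}ov\'a, Thomass\'e~\cite{KTforests}]\label{lem:cut}
For every positive integer $k$, every graph $G$ has a non-empty set $A\subseteq V(G)$ such that $d_G(A)\leq 2k$ and $G[A]$ is a single vertex or is $k$-edge-connected.
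\end{lemma}

For Theorem~\ref{thm:counter}, we place pieces of size just below $s$ behind cuts of three edges, so that an $s$-partition has to imitate a Hamilton cycle. The arrangement of the pieces adapts a gadget of \v{C}ada, Kabela, Kaiser and Vr\'ana~\cite{CKKV}, who inserted copies of $K_{2,3}$ into a non-Hamiltonian cubic graph to refute a conjecture of West and Wu on $T$-connectors. For Theorem~\ref{thm:degree}, we combine Lemma~\ref{lem:cut} with a theorem of Nash-Williams on detachments~\cite{NWdet}. This unfolds the graph into a tree that branches only inside pieces with many spare edges (Lemma~\ref{lem:tree}).

\section{Answering Question~\ref{q:jrp}}\label{sec:counter}
This section contains the proofs of Theorems~\ref{thm:counter} and~\ref{thm:tight}. All our examples come from one construction.

Let $v$ be a vertex of degree $3$ in a graph $G$ and let $H$ be a cubic graph. To {\em substitute $H$ for $v$}, we delete $v$ from $G$, delete a vertex $z$ from $H$, and join the three neighbours of $v$ to the three neighbours of $z$ by a matching. It is well known that if $G$ and $H$ are $3$-connected and cubic, then so is the result, and that the result is planar if $G$ and $H$ are.

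Let $N$ be a $3$-connected cubic graph on $p+1$ vertices with no Hamilton cycle. Let $h\geq 6$ be a multiple of $2s$. Take the prism on $h$ vertices and substitute $N$ for each of its vertices. The resulting graph $C$ has $ph$ vertices, divided into $h$ sets that we call {\em fragments}. Each fragment induces a copy of $N$ with one vertex deleted.

Next, substitute the cube for each vertex of $C$, and call the resulting graph $S$ the {\em skeleton}. It is $3$-connected and cubic, and it is planar if $N$ is. Each vertex $v$ of $C$ has become a {\em cell} with seven vertices and nine edges. The cell consists of a {\em centre}, three {\em terminals} adjacent to the centre, and three {\em ports}, each adjacent to two of the terminals. Each edge of $C$ has become a {\em link}, which joins ports of two different cells. Every port is incident with one link.

Let $q,w_1,w_2,w_3$ be non-negative integers. An {\em inflation} of $S$ is a graph obtained by replacing each vertex $x$ with a connected graph $B_x$, and each edge $xy$ with one edge between $B_x$ and $B_y$, which we still regard as an edge of $S$. We require that $B_x$ has size $q$ if $x$ is a centre or a port, and that the graphs replacing the three terminals of each cell have sizes $w_1,w_2,w_3$. An inflated cell then has
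\[g=w_1+w_2+w_3+4q+9\]
edges. We put $d=3s-g$.

\begin{lemma}\label{lem:count}
Let $G$ be an inflation of $S$, and suppose that
\begin{equation}\label{eq:weights}
w_i+3+3q<s\quad\text{for } i=1,2,3,\qquad\text{and}\qquad g+3+3q<3s.
\end{equation}
Then the size of $G$ is divisible by $s$, and every family of disjoint connected sets of $s$ edges misses at least $h\bigl(s-p(2d-3)\bigr)/2$ edges of $G$. In particular, $G$ has no $s$-partition if $s>p(2d-3)$.
\end{lemma}

\begin{proof}
There are $ph$ cells and $3ph/2$ links. Hence $|E(G)|=\frac h2\,p(2g+3)$, which is divisible by $s$.

Let $\PP$ be a family of disjoint connected sets of $s$ edges, which we call {\em parts}. The {\em trace} of a part $P$ is the subgraph of $S$ formed by the edges of $S$ that lie in $P$ and by the vertices $x$ such that $B_x$ contains an end of an edge of $P$. The trace is connected. We say that $P$ {\em crosses} a centre or a port $x$ if $x$ has degree at least $2$ in the trace of $P$. Since $S$ is cubic, at most one part crosses $x$.

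Call a link {\em full} if it belongs to a part that crosses both of its ends. Let $F$ be the spanning subgraph of $C$ whose edges correspond to the full links. A part is {\em outer} if it contains a full link, and {\em inner} otherwise.

The trace of a part is never a single link, because $2q+1<s$. So if a part $P$ contains a link that is not full, exactly one end of this link is a leaf of the trace. Deleting all such leaves from the trace leaves a non-empty connected graph, the {\em core} of $P$. The links in the core are precisely the full links in $P$. Consequently, the cells that meet the core all belong to one component of $F$, and we assign $P$ to this component. If $P$ is inner, its core lies in the cell of a single vertex $v$, and we say that $P$ is {\em at $v$}.

For $v\in V(C)$, let $E_v$ consist of the edges of the inflated cell of $v$, the three links leaving it, and the edges of the three graphs $B_x$ at the other ends of these links. By~\eqref{eq:weights}, $|E_v|=g+3+3q<3s$. An inner part at $v$ is contained in $E_v$, and a part assigned to a component $K$ is contained in $\bigcup_{v\in V(K)}E_v$.

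\begin{claim}
There are at most two inner parts at any vertex $v$, and at most one if $\deg_F v=3$.
\end{claim}

\begin{inproof}
The first bound holds because $|E_v|<3s$. Suppose that $\deg_F v=3$. Then the three links at the cell of $v$ belong to outer parts, and its three ports are crossed by outer parts. So an inner part $P$ at $v$ contains no link and crosses no port. If $P$ does not cross the centre either, its trace contains at most one terminal, since terminals are pairwise non-adjacent. The trace is then a single vertex or a star centred at a terminal, and $|P|\leq w_i+3+3q<s$ for some $i$, a contradiction. Thus every inner part at $v$ crosses the centre, and only one part can do so.
\end{inproof}

Let $K$ be a component of $F$. Call a vertex {\em irregular} if its degree in $F$ is not $2$, and let $i(K)$ be the number of irregular vertices of $K$. Each outer part assigned to $K$ contains a link corresponding to an edge of $K$, so there are at most $\sum_{v\in V(K)}\frac12\deg_F v$ such parts. By the claim, $\frac12\deg_F v$ plus the number of inner parts at $v$ is at most $2$, $5/2$, $3$, $5/2$ when $\deg_F v$ is $0$, $1$, $2$, $3$, respectively. Hence at most
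\[3|V(K)|-i(K)/2\]
parts are assigned to $K$. These parts also have fewer than $3s|V(K)|$ edges in total, so there are at most $3|V(K)|-1$ of them. We use the second bound when $K$ is a cycle and the first bound otherwise. If $F$ has $a$ irregular vertices and $b$ components that are cycles, this gives
\begin{equation}\label{eq:loss}
|\PP|\leq 3ph-a/2-b.
\end{equation}

Consider a fragment $X$ with no irregular vertex. The number of edges of $F$ leaving $X$ is even and at most $3$, so it is $0$ or $2$. Therefore $F[X]$ is a disjoint union of cycles and at most one path. If there were no cycle, the path would cover $X$ and join two neighbours of the deleted vertex of $N$, so $N$ would have a Hamilton cycle. Hence $F[X]$ contains a cycle, and this cycle is a component of $F$.

Every fragment thus contributes to $a$ or to $b$, so $a+b\geq h$. By~\eqref{eq:loss}, $|\PP|\leq 3ph-h/2$. The number of edges missed by $\PP$ is then at least
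\[ph\left(3s-d+\frac32\right)-s\left(3ph-\frac h2\right)=\frac h2\bigl(s-p(2d-3)\bigr).\qedhere\]
\end{proof}

It remains to choose the graphs $B_x$. For the terminals, we need dense graphs of a given size.

\begin{observation}\label{obs:blob}
Let $w\geq 41$ and let $n$ be the least integer with $\binom n2\geq w$. There is a $3$-edge-connected graph of size $w$ and minimum degree at least $n-3$.
\end{observation}

\begin{proof}
We have $n\geq 10$ and $\binom n2-w\leq n-2$. Delete from $K_n$ the edges of a path with $\binom n2-w$ edges. Every vertex loses at most two edges. So a set of $j$ vertices, where $1\leq j\leq n/2$, is still left by at least $j(n-j-2)\geq 3$ edges.
\end{proof}

If each $B_x$ is $3$-edge-connected or a single vertex, then the inflation is $3$-edge-connected. Indeed, a cut either splits some $B_x$ or corresponds to a cut of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
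Let $s\geq 46$. Let $N$ be the Petersen graph, so that $p=9$, and put
\[q=0,\qquad w_1=w_2=s-4,\qquad w_3=s-5.\]
Keep the centres and the ports as single vertices, and replace the terminals by graphs from Observation~\ref{obs:blob}. The inflation $G$ is $3$-edge-connected. We have $g=3s-4$, so~\eqref{eq:weights} holds and $d=4$. By Lemma~\ref{lem:count}, every family of disjoint connected sets of $s$ edges misses at least $h(s-45)/2$ edges, while $G$ has fewer than $27sh$ edges. Varying $h$ gives infinitely many examples.

Now let $s\geq 556$. Let $N$ be a $3$-connected cubic planar graph on $38$ vertices with no Hamilton cycle (see~\cite{HM}), so that $p=37$. Put $q=0$, let $w_1=w_2$ be the multiple of $3$ in $\{s-6,s-5,s-4\}$, and let $w_3$ be the multiple of $3$ in $\{s-7,s-6,s-5\}$. Then $w_1+w_2+w_3$ is $3s-15$ or $3s-18$. Hence $d\in\{6,9\}$, and~\eqref{eq:weights} holds. For a terminal that has to receive $3j$ edges, substitute the prism on $2j+2$ vertices, which has $3j$ edges after a vertex is deleted. The resulting inflation is $3$-connected, cubic and planar. Since $p(2d-3)\leq 555<s$, it has no $s$-partition by Lemma~\ref{lem:count}.
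\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For (i), let $N$ be the Petersen graph and put
\[q=\binom{\delta+1}{2},\qquad w_1=w_2=s-4-3q,\qquad w_3=s-5-3q.\]
The assumption on $s$ reads $s>45+90q$. Thus $w_i\geq 41+87q>\binom{\delta+3}{2}$, and Observation~\ref{obs:blob} provides $3$-edge-connected graphs of sizes $w_i$ with minimum degree at least $\delta$. Use them for the terminals, and use $K_{\delta+1}$ for the centres and the ports. The inflation is $3$-edge-connected and has minimum degree at least $\delta$. We have $g=3s-4-5q$, so~\eqref{eq:weights} holds and $p(2d-3)=45+90q<s$. Lemma~\ref{lem:count} shows that there is no $s$-partition.

For (ii), let $n\geq\delta+2$ be a multiple of $2s$, and let $L$ be $K_n$ with two disjoint edges deleted. To {\em attach $L$} at a vertex $z$ of a graph $G$, we add a new copy of $L$ and join two of its vertices to $z$. This adds $\binom n2$ edges, which is a multiple of $s$, and it preserves $2$-edge-connectivity.

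Suppose that the size of $G$ is divisible by $s$ and that the new graph has an $s$-partition. We show that $G$ has one too. A part that contains both old and new edges contains one of the two new edges at $z$, so there are at most two such parts. As $z$ is a cut vertex, the old edges of each of them form a connected set that is incident with $z$ and has at most $s-1$ edges. The union of these sets has size less than $2s$ and divisible by $s$. It is therefore empty or a connected set of size $s$. Together with the parts contained in $E(G)$, it yields an $s$-partition of $G$.

Now take a graph given by Theorem~\ref{thm:counter} and attach $\delta$ copies of $L$ at each of its vertices, one copy at a time. The result is $2$-edge-connected, has minimum degree at least $\delta$, and has no $s$-partition.
\end{proof}

\section{Partitions in graphs of large minimum degree}\label{sec:degree}
We now derive Theorem~\ref{thm:degree} from a structural lemma, starting with the notions needed to state it.

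A {\em thread} from $v_0$ to $v_\ell$ is a sequence $v_0,e_1,v_1,\ldots,e_\ell,v_\ell$ in which $e_1,\ldots,e_\ell$ are distinct edges and both $v_{i-1}$ and $v_i$ are ends of $e_i$. We allow $v_{i-1}=v_i$, and we allow $\ell=0$. A thread ending at $v$ can be followed by an edge-disjoint thread starting at $v$. Any consecutive edges of a thread form a connected set, so a thread can be cut into connected sets of any sizes.

We use the following standard fact twice. If $z$ is a vertex of a tree, then the tree has a spanning subgraph in which the degrees of all vertices other than $z$ have prescribed parities. To find it, root the tree at $z$ and decide on the edges from the leaves upwards.

The next observation goes back to Jaeger~\cite{Jaeger}. It explains the $4$-edge-connected case of Theorem~\ref{thm:jrp}.

\begin{observation}\label{obs:thread}
Let $H$ be a graph with two edge-disjoint spanning trees and let $z\in V(H)$. Then $H$ has a thread from $z$ to $z$ that contains all its edges.
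\end{observation}

\begin{proof}
Add to the first tree a subgraph of the second tree so that all degrees become even. Take an Euler tour of the resulting spanning subgraph, starting at $z$. Insert each remaining edge of $H$ at a visit to one of its ends.
\end{proof}

An {\em $s$-reservoir} is a graph that is the edge-disjoint union of two spanning trees and two connected spanning subgraphs with at least $s$ edges each. We call the latter two subgraphs its {\em pools}.

An {\em unfolded tree} of a graph $G$ is a tree $T$ together with a surjective map $\varphi\colon V(T)\to V(G)$ that sends the edges of $T$ to distinct edges of $G$. We identify the edges of $T$ with their images. The proof of the following lemma is postponed to Section~\ref{sec:tree}.

\begin{lemma}\label{lem:tree}
Let $G$ be a $3$-edge-connected graph with minimum degree at least $2\sqrt{s}+200$. Then $G$ has an unfolded tree $(T,\varphi)$ of maximum degree at most $4$ and, for every vertex $x$ of degree at least $3$ in $T$, an $s$-reservoir $R_x\subseteq G$ containing $\varphi(x)$, such that $T$ and all the reservoirs $R_x$ are pairwise edge-disjoint.
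\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Lemma~\ref{lem:tree} and root $T$ at a leaf. Then every vertex has at most three children, and the vertices with at least two children are exactly those that have a reservoir. Call an edge of $G$ {\em loose} if it lies neither in $T$ nor in a reservoir. Assign each loose edge to a vertex $x$ of $T$ such that $\varphi(x)$ is one of its ends.

We create the connected sets one after another, the $i$-th with $s_i$ edges. As long as some edge is unused, there is a next size $s_i$ on the list. We treat the vertices of $T$ from the leaves towards the root. Treating $x$ produces a thread $W_x$ ending at $\varphi(x)$. It consists of all edges not yet placed in a set among the edges of the subtree rooted at $x$, the reservoirs of the vertices of this subtree, and the loose edges assigned to these vertices.

Let $y_1,\ldots,y_j$ be the children of $x$, which have already been treated. Extend each $W_{y_t}$ by the edge $y_tx$ to a thread $W_t$ ending at $\varphi(x)$. If $j=0$, let $W_1$ be the thread at $\varphi(x)$ with no edges.

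Suppose first that $j\geq 2$. We use up the threads $W_2,\ldots,W_j$ in turn, giving each its own pool of $R_x$. Cut sets of the required sizes from the beginning of $W_t$ for as long as possible. If some edges of $W_t$ remain, they form a connected set $Q$ incident with $\varphi(x)$, and $|Q|$ is smaller than the next size $s_i$. The pool is connected, contains $\varphi(x)$, and has at least $s$ edges. It therefore contains a connected set of $s_i-|Q|$ edges incident with $\varphi(x)$, and we add these edges to $Q$ to obtain the next set. Afterwards, the unused edges of $R_x$ still include two edge-disjoint spanning trees of $R_x$. By Observation~\ref{obs:thread}, they form a thread from $\varphi(x)$ to $\varphi(x)$, which we append to $W_1$.

Finally, whatever the value of $j$, we append to $W_1$ the loose edges assigned to $x$. The result is the required thread $W_x$.

Once the root has been treated, all unused edges of $G$ lie on a single thread, and their number is the sum of the remaining sizes. Cutting this thread completes the partition.
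\end{proof}

\section{Proof of Lemma~\ref{lem:tree}}\label{sec:tree}
The reservoirs will come from the tree packing theorem.

\begin{theorem}[Nash-Williams~\cite{NWtrees}, Tutte~\cite{Tutte}]\label{thm:packing}
Every $2t$-edge-connected graph has $t$ edge-disjoint spanning trees.
\end{theorem}

The unfolded tree will come from a detachment. Let $H$ be a graph and let $r$ assign a positive integer to each vertex. An {\em $r$-detachment} of $H$ is obtained by replacing each vertex $v$ with $r(v)$ {\em copies}, and each edge $uv$ with one edge between a copy of $u$ and a copy of $v$. For $X\subseteq V(H)$, let $r(X)=\sum_{v\in X}r(v)$, let $e_H(X)$ be the number of edges with at least one end in $X$, and let $c(H-X)$ be the number of components of $H-X$.

\begin{theorem}[Nash-Williams~\cite{NWdet}]\label{thm:detach}
A graph $H$ has a connected $r$-detachment if and only if
\[r(X)+c(H-X)\leq e_H(X)+1\]
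for every $X\subseteq V(H)$.
\end{theorem}

Nash-Williams also showed that the degrees of the copies can be prescribed. We recall the short argument.

\begin{observation}\label{obs:degrees}
Suppose that $H$ has a connected $r$-detachment. For each vertex $v$, prescribe positive degrees for its $r(v)$ copies, with sum $\deg_H v$. Then $H$ has a connected $r$-detachment with these degrees.
\end{observation}

\begin{proof}
Take a connected $r$-detachment. If its degrees are not as prescribed, some vertex has a copy $x$ whose degree is too large and a copy $y$ whose degree is too small. Fix a path from $x$ to $y$. As $x$ has degree at least $2$, it is incident with an edge $xu$ outside this path. Replacing $xu$ by $yu$ keeps the detachment connected and decreases the total deviation from the prescribed degrees.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $k=22$. Apply Lemma~\ref{lem:cut} to $G$, delete the set obtained, and repeat until no vertex is left. This partitions $V(G)$ into {\em pieces}, each of which is a single vertex or induces a $k$-edge-connected graph. Each piece sends at most $2k$ edges to later pieces. Hence
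\begin{equation}\label{eq:sparse}
\text{among any $j$ pieces, at most $2kj$ edges join two different pieces.}
\end{equation}
Choose a vertex $z_A$ in each piece $A$. If $|A|>1$, use Theorem~\ref{thm:packing} to choose edge-disjoint spanning trees $T^A_1,\ldots,T^A_{11}$ of $G[A]$.

Call a piece $A$ {\em rich} if $d_G(A)\leq 8k=176$. Every vertex of a rich piece $A$ has at least $2\sqrt s+24$ neighbours in $A$. So $|A|>2\sqrt s$, and $G[A]$ has at least $|A|(\sqrt s+12)\geq 11|A|+2s$ edges. At least $2s$ of these lie outside the eleven trees. Add $s$ of them to $T^A_8$ and another $s$ to $T^A_9$. Together with $T^A_{10}$ and $T^A_{11}$, these two pools form an $s$-reservoir $R^A$ with vertex set $A$.

We define a spanning subgraph $H$ of $G$. It contains all edges that join different pieces. In each piece $A$ with $|A|>1$, it contains $T^A_1,\ldots,T^A_6$ and a subgraph of $T^A_7$, chosen so that all vertices of $A\setminus\{z_A\}$ have even degree in $H$. The graph $H$ is edge-disjoint from all the reservoirs. It is $3$-edge-connected, because a cut that splits a piece has at least six edges in $H$, and any other cut has the same edges in $H$ as in $G$.

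Call $z_A$ a {\em junction} if $A$ is rich. Junctions have degree at least $6$ in $H$. Define
\[
r(v)=\begin{cases}
\lfloor(\deg_H v-1)/2\rfloor & \text{if $v$ is a junction,}\\
\lceil(\deg_H v)/2\rceil & \text{otherwise.}
\end{cases}
\]

\begin{claim}
The graph $H$ has a connected $r$-detachment.
\end{claim}

\begin{inproof}
We verify the condition of Theorem~\ref{thm:detach}. It holds for $X=\emptyset$, since $H$ is connected. Let $X$ be non-empty. Let $a$ be the number of pieces contained in $X$ that are not rich, $b$ the number of rich pieces contained in $X$, and $t$ the number of pieces that meet both $X$ and its complement. Let $f$ be the number of edges that leave $X$ and join different pieces. Then
\begin{equation}\label{eq:cut}
d_H(X)\geq 6t+f.
\end{equation}

Sum $d_G(A)$ over the $a$ pieces $A\subseteq X$ that are not rich. The sum is at least $8ka$. An edge counted in it either joins two of the $a+b+t$ pieces that meet $X$, and is counted at most twice, or goes to a piece disjoint from $X$, and is counted once. By~\eqref{eq:sparse},
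\[8ka\leq 4k(a+b+t)+f,\]
that is, $a\leq b+t+f/(4k)$. Using~\eqref{eq:cut}, we obtain
\begin{equation}\label{eq:odd}
a+t-b\leq 2t+\frac{f}{4k}\leq\frac{d_H(X)}{3}.
\end{equation}

The difference $r(v)-\frac12\deg_H v$ is at most $-1/2$ for a junction, at most $1/2$ for any other vertex $z_A$, and $0$ for all remaining vertices. The set $X$ contains at least $b$ junctions and at most $a+t$ other vertices $z_A$. So~\eqref{eq:odd} gives
\[r(X)\leq\frac12\sum_{v\in X}\deg_H v+\frac{a+t-b}{2}\leq\frac12\sum_{v\in X}\deg_H v+\frac{d_H(X)}{6}.\]
Since $H$ is $3$-edge-connected, every component of $H-X$ sends at least three edges to $X$, and so $c(H-X)\leq d_H(X)/3$. Adding the two bounds yields
\[r(X)+c(H-X)\leq\frac12\sum_{v\in X}\deg_H v+\frac{d_H(X)}{2}=e_H(X).\qedhere\]
\end{inproof}

We now prescribe the degrees of the copies. One copy of a junction $v$ receives degree $3$ if $\deg_H v$ is odd and degree $4$ if it is even. One copy of any other vertex of odd degree receives degree $1$. All remaining copies receive degree $2$. By the definition of $r$, the degrees prescribed for the copies of each vertex $v$ add up to $\deg_H v$. By Observation~\ref{obs:degrees}, some connected detachment has these degrees.

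Let $T$ be a spanning tree of this detachment, and let $\varphi$ send each copy to its original vertex. Then $(T,\varphi)$ is an unfolded tree of $G$ with maximum degree at most $4$. Each vertex $x$ of degree at least $3$ in $T$ is a copy of a junction $z_A$, and distinct such vertices correspond to distinct rich pieces $A$. Setting $R_x=R^A$ completes the proof.
\end{proof}

\end{document}
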